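\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\Sc}{\mathfrak S}
\newcommand{\code}{\mathsf{code}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Saturation fails in every possible way]{Saturation fails for Schubert coefficients\\ in every possible way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pak and Robichaux disproved Kirillov's saturation conjecture for Schubert coefficients. We find all the ways in which it fails. The set of scaling factors $N$ that give a positive coefficient can be any finite or cofinite set, already when one permutation is a simple transposition. More generally, finitely many of the scaled coefficients can be changed at will. We also prove that for permutations in $S_n$ saturation does hold in the range $N\ge 4n^2$, and that the order $n^2$ is optimal.
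\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Saturation property}
Littlewood--Richardson (LR) coefficients behave rigidly under scaling. By the \emph{saturation theorem} of Knutson and Tao \cite{KT99}, the sequence $c^{N\nu}_{N\lambda,N\mu}$, $N\ge1$, is either zero everywhere or positive everywhere. It is given by a single polynomial in $N$ \cite{DW02,Ras04}. If its first term is $1$, then so are all the others \cite{KTW04}, and if its first term is $2$, then it equals $N+1$ \cite{Ike16}. For Kostka numbers, Garber, Pak and Slonim \cite{GPS26} recently showed that the first term determines the sequence up to finitely many possibilities.

In this paper we ask how much of this rigidity survives in Schubert calculus. For small $N$ the answer is that none does, and we determine the order of magnitude of the word ``small''.

\subsection{Schubert saturation}
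Write $\Sc_u\Sc_v=\sum_w c_{u,v}^w\Sc_w$ for the product of two Schubert polynomials. The \emph{Lehmer code} of a permutation $u$ has entries $\code(u)_i=\#\{j>i: u(j)<u(i)\}$. Let $N*u$ be the permutation with code $N\cdot\code(u)$, and put
\[
f_{u,v,w}(N)\,:=\,c_{N*u,\,N*v}^{N*w}\qquad (N\ge1).
\]
We call a sequence $f:\nn_{\ge1}\to\nn$ \emph{realizable} if $f=f_{u,v,w}$ for some $u,v,w\in S_\infty$. Its \emph{support} is the set $\{N: f(N)>0\}$. Grassmannian permutations realize the scaled LR coefficients, and Kirillov \cite[Conj.~6.28]{Kir04} conjectured that the support of every realizable sequence is empty or all of $\nn_{\ge1}$.

Pak and Robichaux \cite[Thm~1.2]{PR26} refuted this with a family of triples in which $v$ is a simple transposition and the support is $\{1\}$. Pak and Slonim then realized the sequence $N-1$, and found triples in $S_n$ whose support has largest element $2n-6$ \cite[Prop.~1.2, Thm~1.3]{PS26}. They also proved that realizable sequences are eventually quasi-polynomial. Alexandersson \cite{Ale26} showed that they are in fact eventually polynomial, so every support is finite or cofinite. Our first result says that there is no other restriction, even in the setting of \cite{PR26}.

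\begin{thm}\label{t:support}
For a set $S\subseteq\nn_{\ge1}$, the following are equivalent:
\begin{enumerate}
\item $S$ is finite or cofinite,
\item $S$ is the support of a realizable sequence,
\item the indicator function of $S$ equals $f_{u,v,w}$, where $v$ is a simple transposition and $u,w$ have at most three descents.
\end{enumerate}
\end{thm}

In particular, there is no \emph{saturation factor}, i.e.\ no integer $d$ that belongs to every nonempty support. Our main result extends this from supports to values, and allows an arbitrary tail.

\begin{thm}\label{t:main}
Let $g$ be realizable, and let $f:\nn_{\ge1}\to\nn$ be any sequence such that $f(N)=g(N)$ for all sufficiently large $N$. Then $f$ is realizable.
\end{thm}

Thus realizability is a property of the eventual polynomial alone. For sequences of at most linear growth we get a complete classification.

\begin{cor}\label{c:linear}
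A sequence $f:\nn_{\ge1}\to\nn$ with $f(N)=O(N)$ is realizable if and only if there are integers $s,t$ such that $f(N)=sN+t$ for all sufficiently large $N$.
\end{cor}

It remains to ask how long the irregular behavior can last when $u,v,w\in S_n$. Pak and Slonim bounded the start of quasi-polynomiality by $2^{3n^4}$, and their experiments suggested that the truth is linear in $n$ \cite[\S1.4]{PS26}. We show that it is quadratic, and that Kirillov's conjecture holds beyond a quadratic threshold.

\begin{thm}\label{t:threshold}
Let $n\ge2$.
\begin{enumerate}
\item For all $u,v,w\in S_n$, the sequence $f_{u,v,w}(N)$ agrees with a polynomial for $N>3\binom{n-1}{2}$.
\item For all $u,v,w\in S_n$, if $f_{u,v,w}(N)>0$ for one $N\ge4n^2$, then $f_{u,v,w}(N)>0$ for all $N\ge 4n^2$.
\item For $n\ge10$, there are $u,v,w\in S_n$ such that the support of $f_{u,v,w}$ is finite and contains an element greater than $n^2/20-5$.
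\end{enumerate}
\end{thm}

Part (iii) shows that both (i) and (ii) are optimal up to a constant factor. The proof of (i) is an effective form of Alexandersson's argument. Part (ii) needs a different idea, since a nonzero polynomial could have a very large integer root.

\subsection{Structure of the paper}
Section~\ref{s:back} fixes notation and recalls a coefficient extraction formula. Theorem~\ref{t:support} is proved in Section~\ref{s:monk}, Theorem~\ref{t:main} and Corollary~\ref{c:linear} in Section~\ref{s:main}, and Theorem~\ref{t:threshold} in Section~\ref{s:threshold}. Section~\ref{s:final} lists what remains open.

\section{Background}\label{s:back}

\subsection{Basic notation}
Let $\nn=\{0,1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. For $\gamma\in\zz^k$, write $|\gamma|=\sum_i\gamma_i$ and $x^\gamma=\prod_i x_i^{\gamma_i}$. We use $[x^\gamma]$ for coefficient extraction and $\CT$ for the constant term. The \emph{height} of $x^\gamma$ is $\hgt(\gamma)=\sum_i(k-i)\gamma_i$, so that each $q_i:=x_i/x_{i+1}$ has height one. For $i<j$, the fraction $(1-x_i/x_j)^{-1}$ is always expanded in powers of $x_i/x_j$. Finally, $s_i=(i,i+1)$, $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$, and $h_p$ is the complete symmetric polynomial of degree $p$.

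\subsection{Codes and values}
See \cite{Mac91} for the standard facts below. For $a\in\nn^k$, let $u$ be the permutation whose code is $a$ followed by zeros, and write $\Sc_a=\Sc_u$. These polynomials form a basis of $\zz[x_1,\ldots,x_k]$. We call the indices $j\in[k]$ \emph{rows}, and the numbers $\bar a_j:=u(j)-1$ the \emph{values} of $a$. They satisfy
\begin{equation}\label{eq:values}
a_j\,=\,\bar a_j-\#\{i<j:\bar a_i<\bar a_j\}.
\end{equation}
Thus $0\le\bar a_j-a_j<k$. Also, if $i<j$ and $a_i\le a_j$, then $\bar a_i<\bar a_j$.

Formula \eqref{eq:values} extends to a bijection $a\leftrightarrow\bar a$ between $\zz^k$ and the set of integer vectors with distinct entries. We extend $\Sc_a$ to $a\in\zz^k$ by the rule $\Sc_{a+(1,\ldots,1)}=x_1\cdots x_k\Sc_a$, and write $P_{\bar a}:=\Sc_a$. Then
\begin{equation}\label{eq:rec}
P_\pi=x^\pi\ \text{ if $\pi$ is decreasing},\qquad P_\pi=\partial_iP_{s_i\pi}\ \text{ if }\pi_i<\pi_{i+1}.
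\end{equation}
In particular, every exponent in $P_\pi$ is at least $\min_j\pi_j$.

\subsection{Schubert coefficients}
Let $\Delta=\prod_{i<j}(x_j-x_i)$. Watanabe's duality \cite[Lem.~7.4]{Wat16}, written in terms of values, states that $\CT(P_\pi P_{-\pi'}\Delta)$ is $1$ if $\pi=\pi'$ and $0$ otherwise. Hence, if $u,v,w$ have codes $a,b,c\in\nn^k$, then
\begin{equation}\label{eq:CT}
c_{u,v}^w\,=\,\CT\bigl(P_{\bar a}\,P_{\bar b}\,P_{-\bar c}\,\Delta\bigr).
\end{equation}
It is convenient to normalize the factors. Put
\[
F_a:=x^{-a}\Sc_a,\qquad F_c^*:=x^cP_{-\bar c}\,\Delta=F_{-c-(0,1,\ldots,k-1)}\prod_{i<j}(1-x_i/x_j).
\]
Both are polynomials in $q_1,\ldots,q_{k-1}$ with constant term $1$, by the ladder moves of \cite{BB93}. Neither changes when a constant is added to all entries of the index. Now \eqref{eq:CT} gives
\begin{equation}\label{eq:f}
f_{u,v,w}(N)\,=\,\bigl[x^{N(c-a-b)}\bigr]\,F_{Na}F_{Nb}F^*_{Nc}.
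\end{equation}
We always assume that $|c|=|a|+|b|$. This loses nothing: otherwise $f_{u,v,w}=0$, and the zero sequence is also realized by $a=(1,0)$, $b=(0,0)$, $c=(0,1)$.

For $k=2$ and $q=x_1/x_2$, we have
\begin{equation}\label{eq:two}
F_a=1+q+\cdots+q^{\max(0,\,a_2-a_1)},\qquad F_c^*=1-q^{\max(1,\,c_1-c_2)}.
\end{equation}
For a constant vector $a$ of any length, $F_a=1$ and $F^*_a=\prod_{i<j}(1-x_i/x_j)$.

\section{Simple transpositions}\label{s:monk}

\subsection{Preliminaries}
The Schubert polynomial of $N*s_k$ is $h_N(x_1,\ldots,x_k)$. Sottile's \emph{Pieri rule} \cite[Thm~1]{Sot96} states that $\Sc_u\,h_N(x_1,\ldots,x_k)$ is the multiplicity-free sum of the $\Sc_w$ such that $w=u\,(i_1,j_1)\cdots(i_N,j_N)$, where $i_m\le k<j_m$, the $j_m$ are distinct, and each transposition raises the length by one.

\begin{lemma}\label{l:window}
Let $e\in\nn$ and $b\in\nn^{k-1}$. The coefficient of $\Sc_{(e+N,\,b)}$ in $\Sc_{(e,\,b)}\,h_N(x_1,\ldots,x_k)$ is $0$ if some value of $b$ lies in the interval $[e,e+N)$, and is $1$ otherwise.
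\end{lemma}

\begin{proof}
Let $u,w$ have codes $(e,b)$ and $(e+N,b)$. The values of $(e,b)$ are $e$, followed by the values of $b$, with those that are at least $e$ raised by one. So if some value of $b$ lies in $[e,e+N)$, then $w(i)<u(i)$ for some $i\le k$. The transpositions in the Pieri rule never decrease the first $k$ entries, so the coefficient is $0$.

Otherwise $u$ and $w$ agree in positions $2,\ldots,k$, and the entries $u(1)+1,\ldots,u(1)+N$ occur in $u$ after position $k$, in increasing order. Swapping them in turn with the first entry gives a chain from $u$ to $w$ as in the Pieri rule.
\end{proof}

\subsection{Proof of Theorem~\ref{t:support}}
Clearly (iii) implies (ii), and (ii) implies (i) by eventual polynomiality. Assume (i), and choose $M\ge1$ such that $S$ contains all or none of the integers greater than $M$. We construct a vector $b\in\nn^{k-1}$, and take
\[
\code(u)=(4M,b),\qquad v=s_k,\qquad \code(w)=(4M+1,b).
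\]
By Lemma~\ref{l:window}, it suffices to arrange that $Nb$ has a value in the \emph{window} $[4MN,\,4MN+N)$ exactly when $N\notin S$.

Suppose first that $S$ is cofinite. Put $i_0=-1$ and $i_m=m(4M-2m)$ for $m\in[M]$, so that $i_0<i_1<\cdots<i_M=2M^2$. Define $b=(b_0,\ldots,b_{i_M})$ by
\[
b_i=2m-1\ \text{ for } i_{m-1}<i\le i_m,\quad\text{except that}\quad b_{i_m}=2m\ \text{ if }m\notin S.
\]
This vector is weakly increasing, so the values of $Nb$ are $Nb_i+i$. Let $N\le M$.
\begin{itemize}
\item If $i<i_N$, the value is less than $N(2N-1)+i_N=4MN-N$.
\item If $i>i_N$, the value is greater than $N(2N+1)+i_N=4MN+N$.
\item If $i=i_N$, the value is $4MN$ when $N\notin S$, and $4MN-N$ when $N\in S$.
\end{itemize}
For $N>M$, all values are at most $2MN+2M^2<4MN$. So $b$ has the required property.

Now let $S$ be finite. Take $b$ as above, and insert a new entry $4M$ after its first $M$ entries. The new entry exceeds all earlier ones, so in $Nb$ it has value $4MN+M$. This lies in the window exactly when $N>M$. The old values are unchanged, except that those that are at least $4MN+M$ go up by one. For $N\le M$, these stay above the window, so the previous analysis applies.

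In both cases, the codes of $u$ and $w$ decrease strictly in at most three places, so $u$ and $w$ have at most three descents.\qed

\begin{ex}
Let $S=\nn_{\ge1}\setminus\{2\}$ and $M=2$. Then $\code(u)=(8,1^7,3,4)$, $v=s_{10}$ and $\code(w)=(9,1^7,3,4)$. The values of $Nb$ are $N,\ldots,N+6$, $3N+7$ and $4N+8$. They meet $[8N,9N)$ only for $N=2$, so $f_{u,v,w}=(1,0,1,1,1,\ldots)$.
\end{ex}

\section{Changing finitely many terms}\label{s:main}

When the entries of a code are far apart, the right side of \eqref{eq:f} counts flows in a graph that depends only on their relative order. Extra rows let us change this order at a prescribed $N$. We use this to reroute the flow for small $N$.

\subsection{Separated codes}
Let $a\in\zz^k$, and partition $[k]$ into \emph{blocks}, not necessarily intervals. For $W,H\ge0$, we say that $a$ is \emph{$(W,H)$-separated} if entries in the same block differ by at most $W$, while entries in different blocks differ by more than $H+k^2W+3k^3$. The blocks are then ordered from low to high by the size of their entries. A pair $i<j$ is \emph{rising} if the block of $i$ is lower than the block of $j$. Let $r_j$ be the number of rising pairs $(i,j)$. For a block $C$, put $a^C=(a_j+r_j)_{j\in C}$ and $x_C=(x_j)_{j\in C}$.

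\begin{lemma}\label{l:sep}
If $a$ is $(W,H)$-separated, then modulo monomials of height greater than $H$ we have
\begin{align*}
F_a&\equiv\prod_CF_{a^C}(x_C)\prod_{(i,j)\text{ rising}}(1-x_i/x_j)^{-1},\\
F^*_a&\equiv\prod_CF^*_{a^C}(x_C)\prod_{(i,j)\text{ rising}}(1-x_i/x_j).
\end{align*}
\end{lemma}

\begin{proof}
Put $\pi=\bar a$, $W'=W+k$ and $G=H+k^2W'+k^3$. Entries of $\pi$ in the same block differ by at most $W'$, and entries in different blocks differ by more than $G$. The blocks have the same order for $\pi$ as for $a$. By \eqref{eq:values}, the restriction $\pi|_C$ is the vector of values of $a^C$.

Rearrange $\pi$ into $\pi^+$ by listing the blocks from highest to lowest, keeping the order within each block. By \eqref{eq:rec}, $P_{\pi^+}$ is the product of the $P_{\pi|_C}$, taken in consecutive sets of variables. Moreover, $P_\pi=\partial_{i_1}\cdots\partial_{i_\ell}P_{\pi^+}$, where $\ell$ is the number of rising pairs and $s_{i_1}\cdots s_{i_\ell}$ takes $\pi^+$ to $\pi$. Substituting $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$ gives one term for each subword of $i_1\cdots i_\ell$. By induction on $\ell$, the term of the full word is
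\[
\prod_CP_{\pi|_C}(x_C)\prod_{(i,j)\text{ rising}}(x_j-x_i)^{-1}.
\]
After division by $x^a$, this is the right side of the first congruence.

To bound the other terms, let $\omega_j$ be the least entry of $\pi$ in the block of $j$, and let $\omega^+$ be the weakly decreasing rearrangement of $\omega$. Then $s_{i_1}\cdots s_{i_\ell}$ is the shortest permutation taking $\omega^+$ to $\omega$. A proper subword therefore takes $\omega^+$ to a vector $\omega'$ strictly below $\omega$ in the Bruhat order on rearrangements of $\omega^+$, see \cite[\S2.2, \S2.5]{BjB05}. So $\omega'$ arises from $\omega$ by a nonempty sequence of swaps, each moving a larger entry to the left. Hence $\hgt(\omega')>\hgt(\omega)+G$.

In the term of this subword, every monomial of the numerator has exponent vector at least $\omega'$ coordinatewise. The denominator is a product of $\ell\le k^2$ binomials $x_i-x_j$, and each of them lowers heights by at most $k$. So all monomials of the term have height greater than $\hgt(\omega)+G-k^3$. Since $\hgt(a)\le\hgt(\pi)\le\hgt(\omega)+k^2W'$, they have height greater than $H$ after division by $x^a$. This proves the first congruence.

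The argument applies equally to $-\pi$. Its rising pairs are the pairs $i<j$ in different blocks that are not rising for $\pi$. Multiplying the result by $\prod_{i<j}(1-x_i/x_j)$ gives the second congruence.
\end{proof}

We always apply this lemma inside a formula such as \eqref{eq:f}, with $H$ equal to the absolute value of the height of the extracted monomial. The number of rows is fixed, and $W,H\le C_0N$ for a constant $C_0$. The gaps between blocks are at least $(L-C_0)N$, where $L$ is a parameter on which $C_0$ does not depend. Thus a single large $L$ works \emph{for all $N\ge1$ at once}.

\begin{lemma}\label{l:product}
The product of two realizable sequences is realizable.
\end{lemma}

\begin{proof}
Suppose the sequences come from codes $(a,b,c)$ and $(a',b',c')$. Add $L$, $L$ and $2L$ to all entries of $a$, $b$ and $c$ respectively, and append $a'$, $b'$ and $c'$. For large $L$, Lemma~\ref{l:sep} applies with two blocks and no rising pairs. So \eqref{eq:f} factors.
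\end{proof}

\subsection{Padding}
The next lemma lets us add constant offsets to the scaled codes.

\begin{lemma}\label{l:pad}
Let $a,b,c\in\zz^k$ satisfy $|c|=|a|+|b|$. Let $\alpha,\beta\in\nn^k$ be such that $\beta$ and $\alpha-\beta$ are nonnegative and weakly increasing. Then the sequence
\[
N\,\longmapsto\,\bigl[x^{N(c-a-b)}\bigr]\,F_{Na+\alpha}\,F_{Nb+\beta}\,F^*_{Nc+\beta}
\]
is realizable.
\end{lemma}

\begin{proof}
Insert new rows of two kinds, \emph{low} and \emph{high}, so that the old row $j$ is preceded by $\beta_j$ low rows and $\alpha_j-\beta_j$ high rows in total. Define codes $\hat a,\hat b,\hat c$ by giving them the entries
\[
(a_j+L,\ b_j+L,\ c_j+2L),\qquad(0,\,0,\,0),\qquad(0,\,3L,\,3L)
\]
in the old row $j$, in a low row, and in a high row, respectively. Take $L$ large. Apply Lemma~\ref{l:sep} to $N\hat a$ with two blocks, the new rows and the old rows. Apply it to $N\hat b$ and $N\hat c$ with three blocks, the low, old and high rows. The last two vectors have the same rising pairs, and the corresponding factors cancel. Up to terms of large height, we obtain
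\[
F_{N\hat a}F_{N\hat b}F^*_{N\hat c}\,\equiv\,F_{Na+\alpha}F_{Nb+\beta}F^*_{Nc+\beta}\cdot\Psi\cdot\prod_{\substack{p<j\\ p\text{ new},\ j\text{ old}}}(1-x_p/x_j)^{-1}.
\]
Here the first three factors on the right involve only old variables. The factor $\Psi$ involves only new variables, has degree zero, and has constant term $1$. The monomial $x^{N(\hat c-\hat a-\hat b)}$ contains no new variables. Comparing total degrees in the new variables, we see that the last product contributes only its constant term. Then so does $\Psi$.
\end{proof}

\begin{lemma}\label{l:linear}
Let $T\in\nn$. The sequence $1+\max(0,sN+T)$ is realizable for every $s\in\zz$, and the sequence $\max(1,sN-T)$ is realizable for every $s\ge1$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:pad} with $k=3$, $c=a+b+(e,e,-2e)$ and $L$ large. For the first sequence, take
\[
a=(0,s,L),\quad b=(L,0,2L),\quad e=|s|+T,\quad\alpha=(0,T,T),\quad\beta=0.
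\]
In Lemma~\ref{l:sep}, use the blocks $\{1,2\},\{3\}$ for $Na+\alpha$, and singletons for the other two vectors. In all three vectors the rising pairs are $(1,3)$ and $(2,3)$. For the second sequence, take
\[
a=(L,0,2L),\quad b=(0,L-s,2L),\quad e=s,\quad\alpha=\beta=(0,T,T).
\]
Use the blocks $\{1,2\},\{3\}$ for $Nc+\beta$, and singletons otherwise. The rising pairs are as before, with the extra pair $(1,2)$ for $Nb+\beta$.

Let $m$ be the $N$-th term of the desired sequence, and let $q=x_1/x_2$. In both cases, \eqref{eq:two} shows that we extract the coefficient of $(x_1x_2/x_3^2)^{eN}$ from
\[
\frac{1+q+\cdots+q^{m-1}}{(1-x_1/x_3)(1-x_2/x_3)}.
\]
Since $m-1\le eN$, each of the $m$ terms of the numerator contributes $1$.
\end{proof}

\subsection{The switch}
The following is the key step.

\begin{lemma}\label{l:switch}
Let $g$ be realizable and let $M\ge1$. Then the sequence that equals $1$ for $N<M$ and $g(N)$ for $N\ge M$ is realizable.
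\end{lemma}

\begin{proof}
Let $g$ come from codes $a,b,c\in\nn^k$. Choose $D\ge1$ such that all $d_j:=D+c_j-a_j-b_j$ are nonnegative, and note that $\sum_jd_j=kD$. We use $4k+1$ rows, named by their variables and ordered as follows:
\[
t,\quad y_1,\ldots,y_k,\quad x_1,z_1,x_2,z_2,\ldots,x_k,z_k,\quad y_1',\ldots,y_k'.
\]
They form five groups $t,Y,X,Z,Y'$. Call $t,Y$ \emph{early} and $X,Z,Y'$ \emph{late}. Put $G=2M+1$. The entries of three codes $\hat a,\hat b,\hat c$ in a given row are $\Lambda\cdot(\text{level})+(\text{fine part})$, according to this table:
\[
\begin{array}{c|c|c}
\text{row}&\text{level}&\text{fine part}\\\hline
t&(G,\ G+3,\ 2G+3)&(0,\ 0,\ kD)\\
y_j&(2,\ G,\ G+2)&(0,\ 0,\ D)\\
x_j&(0,\ 0,\ 0)&(a_j,\ b_j,\ c_j)\\
z_j&(2G,\ 1,\ 2G+1)&(-jL,\ -jL,\ -2jL-d_j)\\
y'_j&(3G,\ 3G,\ 6G)&(-jL,\ -jL,\ -2jL-D)
\end{array}
\]
We choose $L$ large, and then $\Lambda$ much larger. Apply Lemma~\ref{l:pad} to these codes, with $\alpha=\beta$ equal to $0$ in the early rows and to $(2M-1)\Lambda$ in the late rows. This gives a realizable sequence $f$, where $f(N)$ is the coefficient of
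\begin{equation}\label{eq:target}
t^{kDN}\prod_{j=1}^k y_j^{DN}\,x_j^{N(c_j-a_j-b_j)}\,z_j^{-Nd_j}\,(y_j')^{-DN}
\end{equation}
in $F_{N\hat a+\alpha}F_{N\hat b+\alpha}F^*_{N\hat c+\alpha}$. We compute it by Lemma~\ref{l:sep}. The blocks are $X$, $Y$, and a singleton for each other row.

\smallskip\noindent\emph{Rising pairs.}
Consider an early row and a late row in one of the three vectors. Let $\sigma$ be the level of the early row minus that of the late row. Apart from fine parts, the entries differ by $\Lambda(N\sigma-2M+1)$. Only three cases occur. If $\sigma<0$, the pair is always rising. If $\sigma\ge2M$, it is never rising. If $\sigma=2$, it is rising exactly when $N<M$. In each case $|N\sigma-2M+1|\ge N/M$. Rows in different groups that are both early or both late differ by at least $\Lambda N$, apart from fine parts. Two rows of $Z$, or of $Y'$, differ by at least $(L-C_0)N$. So the three vectors are suitably separated for all $N\ge1$.

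A pair $\xi,\eta$ of rows in different blocks contributes $(1-\xi/\eta)^{-m}$. Here $m$ counts the first two vectors in which the pair is rising, minus one if it is rising in the third. For an early and a late row we get:
\[
\begin{array}{c|c|cc}
\text{groups}&\sigma&m\text{ for }N<M&m\text{ for }N\ge M\\\hline
t,\,X&(G,\ G+3,\ 2G+3)&0&0\\
t,\,Z&(-G,\ G+2,\ 2)&0&1\\
t,\,Y'&(-2G,\ 3-2G,\ 3-4G)&1&1\\
Y,\,X&(2,\ G,\ G+2)&1&0\\
Y,\,Z&(2-2G,\ G-1,\ 1-G)&0&0\\
Y,\,Y'&(2-3G,\ -2G,\ 2-5G)&1&1
\end{array}
\]
The other comparisons are the same in all three vectors. The row $t$ is above $Y$, the group $X$ is below $Z$, the group $Z$ is below $Y'$, and the entries decrease along $Z$ and along $Y'$. This gives $m=1$ for the pairs $(x_i,z_j)$ with $i\le j$, and for the pairs from $X\cup Z$ to $Y'$. All remaining pairs have $m=0$.

\smallskip\noindent\emph{Blocks.}
On the block $Y$ the three vectors are constant and no rising pair ends there. So it contributes $\Theta:=\prod_{i<j}(1-y_i/y_j)$. The rows lying between rows of $X$ are higher than $X$, so the numbers $r_j$ in Lemma~\ref{l:sep} are constant on $X$. Hence $X$ contributes $\Phi:=F_{Na}F_{Nb}F^*_{Nc}$, in the variables $x_1,\ldots,x_k$.

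Write $E(A,B)=\prod_{\xi\in A,\,\eta\in B}(1-\xi/\eta)^{-1}$. We have shown that $f(N)$ is the coefficient of \eqref{eq:target} in
\[
\Phi\cdot\Theta\cdot\prod_{i\le j}(1-x_i/z_j)^{-1}\cdot E(t\cup Y\cup X\cup Z,\,Y')\cdot
\begin{cases}E(Y,X)&\text{if }N<M,\\ E(t,Z)&\text{if }N\ge M.\end{cases}
\]
For a set $B$ of $k$ variables, the Jacobi--Trudi identity gives
\begin{equation}\label{eq:det}
\bigl[(y_1\cdots y_k)^{DN}\bigr]\ \Theta\cdot E(Y,B)\,=\,s_{(DN)^k}(B^{-1})\,=\,\prod_{\eta\in B}\eta^{-DN}.
\end{equation}

\smallskip\noindent\emph{The case $N<M$.}
The variable $t$ occurs only in $E(t,Y')$. Extracting $t^{kDN}$ uses up the whole degree $-kDN$ of \eqref{eq:target} in $Y'$. So $E(t,Y')$ contributes its term $\prod_j(t/y_j')^{DN}$, and the other factors involving $Y'$ contribute $1$. Next we extract the variables $Y$ by \eqref{eq:det} with $B=X$, and then the variables $Z$. This leaves
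\[
f(N)=\bigl[x^{N(c-a-b)}\bigr]\ \Phi\cdot\prod_{j=1}^kx_j^{-DN}\,h_{Nd_j}(x_1,\ldots,x_j).
\]
The unique monomial of least height in the last product is $\prod_jx_j^{N(d_j-D)}=x^{N(c-a-b)}$, with coefficient $1$. The unique term of least height in $\Phi$ is $1$. Hence $f(N)=1$.

\smallskip\noindent\emph{The case $N\ge M$.}
Now $Y$ occurs only in $\Theta\cdot E(Y,Y')$. By \eqref{eq:det}, extracting $Y$ uses up the whole degree in $Y'$, so the other factors involving $Y'$ contribute $1$. Then $t^{kDN}$ must come from $E(t,Z)$, and this uses up the whole degree $-kDN$ in $Z$. So $E(t,Z)$ contributes its term $\prod_j(t/z_j)^{Nd_j}$, and the factors $(1-x_i/z_j)^{-1}$ contribute $1$. This leaves $f(N)=[x^{N(c-a-b)}]\,\Phi=g(N)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{t:main} and Corollary~\ref{c:linear}}
For $m\ge1$ and $p\ge0$, let $\delta_{m,p}$ be the sequence that equals $p$ at $N=m$ and $1$ elsewhere. It is realizable for $p=0$ by Theorem~\ref{t:support}. For $p\ge1$, the sequence $1+\max\bigl(0,\,p(m+1-N)-1\bigr)$ is realizable by Lemma~\ref{l:linear}. It equals $p$ at $N=m$, and $1$ for $N>m$. Applying Lemma~\ref{l:switch} with $M=m$ shows that $\delta_{m,p}$ is realizable.

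Suppose that $f(N)=g(N)$ for $N\ge M$, and let $\tilde g$ be the sequence given by Lemma~\ref{l:switch}. Then $f=\tilde g\cdot\prod_{m<M}\delta_{m,f(m)}$, which is realizable by Lemma~\ref{l:product}. This proves the theorem.

In the corollary, necessity follows from eventual polynomiality. Conversely, if $sN+t$ is eventually nonnegative, then it is zero or eventually agrees with one of the sequences in Lemma~\ref{l:linear}. Now apply the theorem.\qed

\section{The quadratic threshold}\label{s:threshold}

In the first two subsections, $u,v,w\in S_n$ have codes $a,b,c\in\nn^k$, where $k=n-1$. We write $f=f_{u,v,w}$ and $B=3\binom k2$. For $N\ge k$ we have
\begin{equation}\label{eq:affine}
\overline{Na}=Na+o(a),\qquad\text{where}\quad o(a)_j=\#\{i<j:a_i\le a_j\}.
\end{equation}
Indeed, for $i<j$, the $i$-th entry of $Na+o(a)$ is less than the $j$-th if $a_i\le a_j$, and greater otherwise. So \eqref{eq:values} holds. In particular, the relative order of the values does not depend on $N\ge k$. Note also that $B+1\ge k$.

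\subsection{Proof of Theorem~\ref{t:threshold}(i)}
We follow \cite{Ale26} and keep track of the constants. For a multiset $\mathcal E$ of pairs $i<j$, put
\[
K_{\mathcal E}(\tau):=[x^\tau]\prod_{(i,j)\in\mathcal E}(1-x_i/x_j)^{-1}.
\]
This is the vector partition function of a totally unimodular matrix. So it vanishes outside a cone, and agrees with a polynomial of degree at most $|\mathcal E|$ on each closed chamber of that cone \cite{Stu95}. Every subspace spanned by type $A$ roots is an intersection of hyperplanes $\sum_{i\in I}\tau_i=0$ with $I\subseteq[k]$. Hence $K_{\mathcal E}$ agrees with such a polynomial on each relatively open face of the arrangement of these hyperplanes.

Let $N\ge k$. By \eqref{eq:rec} and \eqref{eq:affine}, $P_{\overline{Na}}$ is obtained from a monomial by a fixed sequence of $|o(a)|\le\binom k2$ divided differences. The exponent vector of this monomial is a fixed rearrangement of $Na+o(a)$. The same holds for $b$. Similarly, $P_{-\overline{Nc}}$ is obtained by $\binom k2-|o(c)|$ divided differences from a monomial whose exponent vector is a rearrangement of $-Nc-o(c)$.

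Expand all the divided differences and $\Delta$, and write $(x_j-x_i)^{-1}=x_j^{-1}(1-x_i/x_j)^{-1}$ for $i<j$. Then the product in \eqref{eq:CT} becomes a fixed finite sum of terms
\[
\pm\,x^{N\gamma+\eta-\theta}\prod_{(i,j)\in\mathcal E}(1-x_i/x_j)^{-1},\qquad\gamma\in\zz^k,\quad\eta,\theta\in\nn^k.
\]
Here $\eta$ comes from $o(a)$, $o(b)$ and $\Delta$, while $\theta$ comes from $o(c)$ and the denominators. Thus $|\eta|$, $|\theta|$ and $|\mathcal E|$ are at most $B$. The constant term is $\pm K_{\mathcal E}(\theta-\eta-N\gamma)$. For $N>B$, the sign of $\sum_{i\in I}(\theta_i-\eta_i-N\gamma_i)$ is independent of $N$ for every $I$, so the argument stays in one face. Therefore $f$ agrees with a polynomial of degree at most $B$ for $N>B$.\qed

\subsection{Proof of Theorem~\ref{t:threshold}(ii)}
We prove a substitute for the semigroup property. The use of tangent spaces to decide positivity follows Belkale \cite{Bel06} and Purbhoo \cite{Pur06}.

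\begin{prop}\label{p:semigroup}
Suppose that $f(N_1)>0$ for some $N_1\ge4k^2$. If $N_0\ge k$ and $f(N_0)>0$, then $f(N_0+r)>0$ for all $r\ge kn$.
\end{prop}

We need the following theorem of Derksen and Makam \cite[Thm~1.8]{DM17}, in which we have used the description of the null cone by shrunk subspaces, see \cite{IQS17}.

\begin{thm}\label{t:DM}
Let $\mathcal A$ be a linear space of complex $p\times p$ matrices, where $p\ge2$. Suppose that no subspace $U\subseteq\cc^p$ satisfies $\dim\mathcal A(U)<\dim U$, where $\mathcal A(U)=\sum_{A\in\mathcal A}AU$. Then $\mathcal A\otimes\operatorname{Mat}_r(\cc)$ contains an invertible matrix for every $r\ge p-1$.
\end{thm}

Note that if such a subspace $U$ exists, then every matrix in $\mathcal A\otimes\operatorname{Mat}_r(\cc)$ has a kernel of dimension at least $r$.

\begin{proof}[Proof of Proposition~\ref{p:semigroup}]
Put $a^1=a$, $a^2=b$ and $a^3=(n,\ldots,n)-c$. These vectors have entries in $[0,n]$, and $\sum_s|a^s|=kn$. For $N\ge k$, put $E_N=\cc^{nN+k}$ and
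\[
\pi^1(N)=\overline{Na},\qquad\pi^2(N)=\overline{Nb},\qquad\pi^3(N)_j=nN+k-1-\overline{Nc}_j.
\]
By \eqref{eq:affine}, $\pi^s(N)=Na^s+o^s$ for fixed vectors $o^s$ with $0\le o^s_j<k$. Also, $\pi^s(N)_i<\pi^s(N)_j$ implies $a^s_i\le a^s_j$.

Consider the variety of flags $V_1\subset\cdots\subset V_k=V$ in $E_N$, with $\dim V_j=j$. A basis $e_1,\ldots,e_k$ of $V$ is \emph{adapted} if $e_1,\ldots,e_j$ span $V_j$ for all $j$. For a complete flag $G$ in $E_N$, let $G^m$ be its member of codimension $m$. The Schubert cell $\Omega_\pi(G)$ consists of the flags that have an adapted basis with
\begin{equation}\label{eq:cell}
e_j\in G^{\pi_j}\setminus G^{\pi_j+1}\qquad\text{for all }j\in[k].
\end{equation}
For generic $G_1,G_2,G_3$, the three cells $\Omega_{\pi^s(N)}(G_s)$ meet transversally in $f(N)$ points \cite{Ful97,Kle74}. A transverse intersection point persists when the flags are perturbed. Hence $f(N)>0$ if and only if the three cells have a transverse intersection point for \emph{some} $G_1,G_2,G_3$.

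The tangent space of the flag variety at $V_\bullet$ is $\Hom(V,E_N)/\mathfrak b$, where $\mathfrak b$ is the space of endomorphisms of $V$ that preserve $V_\bullet$. The cell $\Omega_\pi(G)$ is an orbit of the stabilizer of $G$. So its tangent space is $(\mathfrak p+\mathfrak b)/\mathfrak b$, where
\[
\mathfrak p=\{\varphi\in\Hom(V,E_N):\ \varphi(e_j)\in G^{\pi_j}\text{ for all }j\}.
\]
The codimensions of our three cells add up to the dimension of the flag variety. Therefore transversality means that $\bigcap_s(\mathfrak p_s+\mathfrak b)=\mathfrak b$.

We identify $V_\bullet$ with the standard flag in $\cc^k$. Let $\mathbf e=(e^1,e^2,e^3)$ be a triple of adapted bases, and let $\mathbf g=(g_1,g_2,g_3)$ be a triple of $nr\times nr$ matrices. Define $K_r(\mathbf e,\mathbf g)$ as the space of maps $\varphi\in\Hom(V,\cc^{nr})$ such that
\[
\text{the first $ra^s_j$ coordinates of $g_s\,\varphi(e^s_j)$ vanish, for all $s$ and $j$.}
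\]
This is a system of $rkn$ linear equations in $rkn$ unknowns, and its matrix is linear in $\mathbf g$. For $r=1$, these matrices form a linear space $\mathcal A_{\mathbf e}$ as $\mathbf g$ varies. Cutting each $g_s$ into $r\times r$ blocks, we see that for general $r$ they form the space $\mathcal A_{\mathbf e}\otimes\operatorname{Mat}_r(\cc)$.

\smallskip\noindent\emph{Step 1.}
Take a transverse intersection point for $N=N_1$, with bases $\mathbf e$ as in \eqref{eq:cell}. Let $Q\subset E_{N_1}$ be a generic subspace of dimension $nN_1$, identified with $\cc^{nN_1}$. For each $s$, choose an invertible $g_s$ whose first $m$ rows cut out $G_s^m\cap Q$ for all $m\le nN_1$. Adding at most $3k(k-1)$ equations to those of $K_{N_1}(\mathbf e,\mathbf g)$ gives a subspace of $\bigcap_s\mathfrak p_s\subseteq\mathfrak b$. Hence
\[
\dim K_{N_1}(\mathbf e,\mathbf g)\le3k(k-1)+k^2<N_1.
\]
So $\mathcal A_{\mathbf e}$ satisfies the hypothesis of Theorem~\ref{t:DM}. Fix $r\ge kn$. We conclude that the Zariski open set
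\[
\mathcal U=\{\mathbf e:\ K_r(\mathbf e,\mathbf g)=0\text{ for some }\mathbf g\}
\]
is nonempty. For $\mathbf e\in\mathcal U$, the matrices $g_s$ can be chosen invertible, by density.

\smallskip\noindent\emph{Step 2.}
Fix $V_\bullet$ in $E_{N_0}$, and write $\pi^s=\pi^s(N_0)$. Consider all triples of pairs $(e^s,G_s)$ that satisfy \eqref{eq:cell} for $\pi^s$. Three copies of the stabilizer of $V_\bullet$ act transitively on these triples, so they form an irreducible variety. This variety maps onto the set of all $\mathbf e$. Transversality at $V_\bullet$ is an open condition on it, and holds somewhere because $f(N_0)>0$. Thus there is a transverse triple with $\mathbf e\in\mathcal U$.

Choose invertible $g_s$ with $K_r(\mathbf e,\mathbf g)=0$, and let $H_s^m\subseteq\cc^{nr}$ be cut out by the first $m$ rows of $g_s$. In $E_{N_0+r}=E_{N_0}\oplus\cc^{nr}$, consider the subspaces
\[
G_s^{\pi^s_j}\oplus H_s^{ra^s_j}\quad\text{and}\quad G_s^{\pi^s_j+1}\oplus H_s^{ra_j^s},\qquad j\in[k].
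\]
They have codimensions $\pi^s(N_0+r)_j$ and $\pi^s(N_0+r)_j+1$. For fixed $s$ they form a chain, because $\pi_i^s<\pi_j^s$ implies $a_i^s\le a_j^s$. Refine this chain to a complete flag $G_s'$. Then $V_\bullet\in\Omega_{\pi^s(N_0+r)}(G'_s)$, with the same basis $e^s$.

Each new space $\mathfrak p'_s$ splits along $\Hom(V,E_{N_0})\oplus\Hom(V,\cc^{nr})$, and $\mathfrak b$ lies in the first summand. Therefore
\[
\bigcap_s(\mathfrak p'_s+\mathfrak b)\,=\,\bigcap_s(\mathfrak p_s+\mathfrak b)\,\oplus\,K_r(\mathbf e,\mathbf g)\,=\,\mathfrak b.
\]
So the intersection is transverse at $V_\bullet$, and $f(N_0+r)>0$.
\end{proof}

Now suppose that $f(N_1)>0$ for some $N_1\ge4n^2$. Then the polynomial from part (i) is nonzero. Its degree is at most $B$, so $f(N_0)>0$ for some $B<N_0\le2B+1$. By Proposition~\ref{p:semigroup}, $f(N)>0$ for all $N\ge2B+1+kn=4k^2-2k+1$. This proves (ii).\qed

\subsection{Proof of Theorem~\ref{t:threshold}(iii)}
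Let $r=\lfloor n/10\rfloor$, $R=n-5r$ and $k=2r+R$. Define $u,v,w\in S_n$ by
\begin{align*}
\code(u)&=(1,2,\ldots,r,\ 0^R,\ r+1,\ldots,2r),\\
\code(v)&=(0^{R+r-1},\ r-1,\ r+2,\ (2r+1)^{r-1}),\\
\code(w)&=(r+2,\ldots,2r+1,\ 0^R,\ 2r+1,\ldots,3r).
\end{align*}
We show that $f_{u,v,w}(N)$ is positive for $N=rR$ and zero for $N>rR$. This suffices, since $rR=n^2/20-5(r-n/10)^2>n^2/20-5$.

Let $N\ge R$. The code of $v$ is weakly increasing, so $\Sc_{N*v}$ is a Schur polynomial $s_\mu(x_1,\ldots,x_k)$. The first $k$ entries of $N*u$ and of $N*w$ are in the same relative order: the $R$ middle entries are the smallest, followed by the first $r$ entries and then the last $r$. For $i<k$, the operator $\partial_i$ commutes with multiplication by $s_\mu$. So we can remove a common descent $i$ from the two permutations without changing the coefficient, cf.\ \cite{BS98}. Repeating this makes both permutations Grassmannian. Thus $f_{u,v,w}(N)$ is the LR coefficient $c^\nu_{\lambda\mu}$, where $\lambda=(\lambda',\lambda'')$, $\mu=(\mu',\mu'')$, $\nu=(\nu',\nu'')$, and
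\begin{align*}
\lambda'&=N(2r,\ldots,r+1),&\lambda''&=N(r,\ldots,1)-(R^r),\\
\mu'&=N((2r+1)^{r-1},r+2),&\mu''&=N(r-1,0^{r-1}),\\
\nu'&=N(3r,\ldots,2r+1),&\nu''&=N(2r+1,\ldots,r+2)-(R^r).
\end{align*}

If $c^\nu_{\lambda\mu}>0$, then $x^{\nu-\mu}$ is a monomial of $s_\lambda(x_1,\ldots,x_{2r})$. Its first $r$ exponents therefore add up to at least $|\lambda''|$. Since $|\nu'|-|\mu'|-|\lambda''|=rR-N$, this forces $N\le rR$.

Now let $N=rR$, so that $r(N-R)=(r-1)N$. The shape $\nu''/\lambda'$ is a horizontal strip with $r$ rows of length $N-R$. By the classical Pieri rule, $c^{\nu''}_{\lambda'\mu''}=1$. Next,
\[
s_{\mu'}(x_1,\ldots,x_r)=(x_1\cdots x_r)^{(2r+1)N}\,h_{(r-1)N}(x_1^{-1},\ldots,x_r^{-1}).
\]
If we add $(2r+1)N$ to each part of $\lambda''$ and remove $\nu'$, we again get a horizontal strip with $r$ rows of length $N-R$. Hence $c^{\nu'}_{\lambda''\mu'}=1$.

Triples with positive LR coefficient are closed under addition \cite{Zel99} and under conjugation. So they are closed under taking unions of parts, and $c^\nu_{\lambda\mu}>0$.\qed

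\section{Final remarks}\label{s:final}

\subsection{}
Theorem~\ref{t:main} reduces the description of realizable sequences to the description of their eventual polynomials. We have solved the latter problem only in degree at most one. By Lemmas~\ref{l:product} and~\ref{l:linear}, every product of factors $sN+t$ with $s\in\nn_{\ge1}$ and $t\in\zz$ also occurs. We do not know whether every integer-valued polynomial with positive leading coefficient occurs, and we suspect not. Here is a test case.

\begin{question}
Is the sequence $\binom N2+2$ realizable?
\end{question}

\subsection{}
Theorem~\ref{t:threshold} determines the two thresholds only up to constant factors. The constant lies between $1/20$ and $3/2$ for polynomiality, and between $1/20$ and $4$ for saturation. It would be interesting to find the exact constants.

\subsection{}
One motivation in \cite[\S4.1]{PR26} was to decide the vanishing of Schubert coefficients by linear programming, which detects positivity after scaling. Theorem~\ref{t:threshold}(ii) shows that eventual positivity is decided by the single coefficient with $N=4n^2$. On the other hand, by Theorem~\ref{t:main}, the whole sequence $f_{u,v,w}(2),f_{u,v,w}(3),\ldots$ places no constraint on $c^w_{u,v}$ if $n$ is unrestricted.

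\subsection{}
Spreading out the parts of an index in order to extract monomial coefficients is a familiar device. It underlies the identification of Kostka numbers with LR coefficients, see e.g.\ \cite{KTT04}. Lemma~\ref{l:sep} is a block version of it, and is proved by the usual localization of divided differences. The effect of a run of zeros in the code is already visible in the examples of \cite{PR26,PS26}, which were the starting point for Lemma~\ref{l:pad}.

\end{document}
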